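# A short proof of the two-variable Artin conjecture under GRH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $a,b\in\mathbf Q^*$ be multiplicatively independent. Moree and Stevenhagen proved under GRH that the primes $p$ for which $b$ is a power of $a$ modulo $p$ have a density, equal to a positive rational multiple of Stephens' constant. We give a short proof, including the analytic part. The obstruction at a prime $\ell$ is that a vector in $\mathbf Z_\ell^3$ points in one particular direction out of $\ell^2+\ell+1$. This observation gives the constant, the rationality and the positivity at once. We also obtain a closed formula for the rational factor for all pairs $a,b$.

## 1. Introduction

Fix multiplicatively independent $a,b\in\mathbf Q^*$. The letters $p,\ell$ denote primes, and we ignore the finitely many $p$ dividing a numerator or denominator of $a$ or $b$. Density means natural density in the set of all primes. Put
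$$S=\prod_\ell\Bigl(1-\frac{\ell}{\ell^3-1}\Bigr)>0 .$$

**Theorem A.** *Assume the Riemann hypothesis for the Dedekind zeta function of $\mathbf Q(\zeta_\ell,a^{1/\ell})$ for all sufficiently large primes $\ell$. Then the set of primes $p$ with $b\bmod p\in\langle a\bmod p\rangle$ has density $c_{a,b}\,S$, where $c_{a,b}$ is a positive rational number.*

This is the main theorem of Moree and Stevenhagen [MS1, Theorem 2]. Their proof assumes the Riemann hypothesis for the larger family of fields $F_{i,j}=\mathbf Q(\zeta_{ij},a^{1/ij},b^{1/i})$.

### Previous work

Stephens [St] adapted Hooley's method [H] to express the density, for restricted $a,b$, as $\sum_{i,j}\mu(j)/[F_{i,j}:\mathbf Q]$. The proof in [MS1] refers to Stephens for the analysis. It then studies the degrees of all the $F_{i,j}$ and evaluates a family of double series. Positivity needs a separate argument, using Lenstra's criterion [L] and an automorphism constructed for the index $24$.

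Later work provides general frameworks.

- Lenstra, Moree and Stevenhagen [LMS], [MS2] describe the Galois groups of radical extensions and compute Artin densities as Haar measures, using character sums.
- Järviniemi and Perucca [JP] prove under GRH that the density exists for arbitrary conditions on indices, including this one. They also give a positivity criterion.
- With Sgobba [JPS], they write such densities as a Haar measure times an Euler product. They note that this measure is rational when the condition factors through a finite Galois group. Our condition does not do so, even at a single prime $\ell$.

The constant $c_{a,b}$ is computed in [MS1, Theorem 3] when $\mathbf Q^*/\langle-1,a,b\rangle$ is torsion-free. Ramakrishnan [R] extends the double-series method to several variables. His formula covers positive $a,b$ for which the torsion is generated by a root of $a$ and a root of $b$. For unconditional lower bounds, which fall short of positive density, see [MSS].

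### What is new

The main simplification is Lemma 1, a symmetry argument that replaces three separate parts of the original proof. The analytic part also needs fewer tools.

| Step | Earlier proofs | Here |
|---|---|---|
| The constant $S$ | A double Möbius series [St], [MS1] | Lemma 1 |
| Rationality | Degrees of all $F_{i,j}$ and a family of double series [MS1] | Lemma 1 on finitely many cosets |
| Positivity | Lenstra's criterion and the index $24$ [MS1] | Lemma 1 on the identity coset |
| Existence | Treat each value of the index, then sum [St], [JP] | One tail bound |
| Analytic tools | Effective Chebotarev and Brun–Titchmarsh, as in [JP] | One contour shift and a count of residues to a fixed modulus |

The proof of Theorem A occupies Sections 2–5. Section 6 is a supplement. It gives a formula for $c_{a,b}$ that, to my knowledge, is new in this generality, and recovers [MS1, Theorem 3].

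Several ideas are borrowed. The affine group, its Haar measure and the character expansion in Section 6 follow [LMS] and [MS2]. Lemma 2 is a form of [MS2, Theorem 2.5], which rests on Schinzel's theorem on abelian binomials. We prove it directly by the familiar device of complex conjugation, also used in [R]. The three ranges in Lemma 6 and the treatment of the top range are Hooley's.

We quote no result about Artin-type densities or Kummer degrees. Beyond textbook algebraic number theory and Pontryagin duality, we use Chebotarev's theorem without an error term, Chebyshev's bounds, and two standard facts about $\zeta_K$ stated in Section 5.

## 2. The local computation

Give $\mathbf Z_\ell^3$ its additive Haar measure, and put
$$B_\ell=\{(r,s,t)\in\mathbf Z_\ell^3:\ \operatorname{ord}_\ell t<\min(\operatorname{ord}_\ell r,\operatorname{ord}_\ell s)\}.$$

**Lemma 1.** *Let $k\ge0$. The proportion of a residue class modulo $\ell^k$ in $\mathbf Z_\ell^3$ that lies in $B_\ell$ is $1/(\ell^2+\ell+1)$ for the zero class. Every other class is contained in $B_\ell$ or disjoint from it.*

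*Proof.* Divide a nonzero vector by the largest possible power of $\ell$ and reduce modulo $\ell$. Call the resulting point of $\mathbf P^2(\mathbf F_\ell)$ its *direction*. Then $B_\ell$ is the set of vectors with direction $(0:0:1)$. The direction is constant on a nonzero class. The group $\mathrm{GL}_3(\mathbf Z_\ell)$ preserves the zero class and the measure, and it permutes the $\ell^2+\ell+1$ directions transitively. ∎

Let $A_\ell=\{(r,s,t)\in\mathbf Z_\ell^3:1+r\in\mathbf Z_\ell^*\}$. This set has measure $1-1/\ell$ and contains $B_\ell$. Let $\nu_\ell$ be the measure on $A_\ell$ rescaled to total mass $1$. Lemma 1 with $k=0$ gives
$$\nu_\ell(B_\ell)=\frac1{(\ell^2+\ell+1)(1-1/\ell)}=\frac{\ell}{\ell^3-1}.\tag{1}$$

## 3. Rationality and positivity

Write $e(x)=\exp(2\pi i x)$ and $\zeta_n=e(1/n)$. Fix complex logarithms of $a$ and $b$, and use them to define $a^\alpha$ and $b^\beta$ for $\alpha,\beta\in\mathbf Q$. For $\sigma\in\operatorname{Gal}(\overline{\mathbf Q}/\mathbf Q)$ define $v(\sigma)=(r,s,t)\in\widehat{\mathbf Z}^3$ by
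$$\sigma(\zeta_n)=\zeta_n^{\,r}\zeta_n,\qquad \sigma(a^{1/n})=\zeta_n^{\,s}a^{1/n},\qquad \sigma(b^{1/n})=\zeta_n^{\,t}b^{1/n}\qquad(n\ge1).$$
This is a continuous homomorphism into the profinite group $A=\prod_\ell A_\ell$ with the law
$$v*v'=v+(1+r)v',\qquad v=(r,s,t).$$
Let $G$ be its image. The Haar measure of $A$ is $\nu=\prod_\ell\nu_\ell$. The subgroups $A(n)=\{v\in A:v\equiv0\bmod n\}$ form a basis of neighbourhoods of the identity, and the cosets of $A(n)$ are the residue classes modulo $n$ in $A$.

Let $C$ be the field generated by all roots of unity, and let $H=G\cap\{r=0\}$ be the image of $\operatorname{Gal}(\overline{\mathbf Q}/C)$. We view $H$ as a closed subgroup of $\widehat{\mathbf Z}^2$. The latter is dual to $(\mathbf Q/\mathbf Z)^2$ under the pairing $e(\alpha s+\beta t)$. Put
$$T=\{(\alpha,\beta)\in(\mathbf Q/\mathbf Z)^2:\ |a|^{2\alpha}|b|^{2\beta}\in\mathbf Q\}.$$

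**Lemma 2.** *The group $T$ is finite, $H$ is its annihilator, and $G$ is open in $A$, of index $|T|$.*

*Proof.* By independence, there are two primes $q$ at which the valuations of $a$ and $b$ form a matrix of determinant $D\ne0$. For $(\alpha,\beta)\in T$ we have $2\alpha\operatorname{ord}_qa+2\beta\operatorname{ord}_qb\in\mathbf Z$ at both primes. Hence $2D$ kills $T$, and $T$ is finite.

For $\alpha,\beta\in\mathbf Q$ put $z=a^\alpha b^\beta$. Then
$$\sigma(z)=e(\alpha s+\beta t)\,z\qquad\text{when }v(\sigma)=(r,s,t).\tag2$$
So $(\alpha,\beta)$ annihilates $H$ exactly when $z\in C$.

Complex conjugation commutes with every $\sigma$ on $C$. If $z\in C$, it follows that $\sigma(z\bar z)=|\sigma z|^2=z\bar z$ for every $\sigma$, so $|z|^2\in\mathbf Q$. Conversely, if $|z|^2\in\mathbf Q$, then $z$ is a root of unity times the square root of a rational number, so $z\in C$.

Thus $T$ is the annihilator of $H$. By duality, $H$ is the annihilator of $T$ and has index $|T|$ in $\widehat{\mathbf Z}^2$. Since $1+r$ takes every value in $\widehat{\mathbf Z}^*$ on $G$, the index of $G$ in $A$ is also $|T|$. A closed subgroup of finite index is open. ∎

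Let $\nu_G(Y)=\nu(Y\cap G)/\nu(G)$, and put
$$X=\{v\in A:\ v_\ell\notin B_\ell\text{ for all }\ell\}.$$

**Proposition 3.** *We have $\nu_G(X)=c_{a,b}\,S$ with $c_{a,b}$ positive and rational.*

*Proof.* By Lemma 2, $G$ is a finite union of cosets of some $A(M)$, one of which is $A(M)$ itself. Each coset is a product over all $\ell$. Its factor is a residue class in $\mathbf Z_\ell^3$ if $\ell\mid M$, and is $A_\ell$ otherwise. By Lemma 1 and (1), the proportion of the coset lying in $X$ is
$$\prod_{\ell\mid M}w_\ell\ \prod_{\ell\nmid M}\Bigl(1-\frac\ell{\ell^3-1}\Bigr),\qquad w_\ell\in\Bigl\{0,\ 1,\ 1-\frac1{\ell^2+\ell+1}\Bigr\}.$$
This is a nonnegative rational multiple of $S$. For $A(M)$ it is positive, because every $w_\ell$ takes the third value. Now average over the cosets. ∎

It remains to show that $\nu_G(X)$ is the density in Theorem A.

## 4. Small obstructions

Let $I_a(p)$ and $I_b(p)$ be the indices of $\langle a\rangle$ and $\langle b\rangle$ in $\mathbf F_p^*$. Say that $\ell$ *obstructs* $p$ if $\operatorname{ord}_\ell I_a(p)>\operatorname{ord}_\ell I_b(p)$. Since $\mathbf F_p^*$ is cyclic, $b$ lies in $\langle a\rangle$ modulo $p$ exactly when $I_a(p)\mid I_b(p)$, that is, when no $\ell$ obstructs $p$.

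**Lemma 4.** *The primes $p$ obstructed by no $\ell\le y$ have density $\nu_G(X_y)$, where $X_y=\{v\in A:v_\ell\notin B_\ell\text{ for all }\ell\le y\}$.*

*Proof.* Take $k\ge1$ and $n=\prod_{\ell\le y}\ell^k$. The Galois group of $\mathbf Q(\zeta_n,a^{1/n},b^{1/n})$ is $G$ modulo $n$. For $p\nmid n$, let $v=(r,s,t)\bmod n$ be the Frobenius element at a prime $\mathfrak p$ above $p$.

Then $r\equiv p-1\pmod n$. For $d\mid\gcd(n,p-1)$ we have $\zeta_d^{\,s}\equiv a^{(p-1)/d}\pmod{\mathfrak p}$, and similarly for $t$ and $b$. Reduction modulo $\mathfrak p$ is injective on the $n$-th roots of unity, so
$$\gcd(n,I_a(p))=\gcd(n,r,s),\qquad \gcd(n,I_b(p))=\gcd(n,r,t).$$
Let $\ell\le y$ and suppose $v\not\equiv0\pmod{\ell^k}$. Then $\ell^k$ does not divide both indices. Hence $\ell$ obstructs $p$ exactly when $\operatorname{ord}_\ell t<\min(k,\operatorname{ord}_\ell r,\operatorname{ord}_\ell s)$, that is, when the class of $v$ modulo $\ell^k$ lies in $B_\ell$.

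By Chebotarev's theorem, the upper and lower densities in question therefore differ from $\nu_G(X_y)$ by at most $\sum_{\ell\le y}\nu_G(A(\ell^k))$. This tends to $0$ as $k\to\infty$. ∎

## 5. Large obstructions

Let $K$ be a number field of degree $n_K$ and absolute discriminant $d_K$, and put $L(\tau)=\log d_K+n_K\log(|\tau|+2)$. We use two standard consequences of the functional equation and the Hadamard product [LO, Lemmas 5.4 and 5.6]. The implied constants are absolute.

- There are $O(L(\tau))$ nontrivial zeros $\rho$ of $\zeta_K$ with $|\operatorname{Im}\rho-\tau|\le1$.
- For $1/4\le\operatorname{Re}w\le2$ and $\tau=\operatorname{Im}w$,
$$\frac{\zeta_K'}{\zeta_K}(w)+\frac1{w-1}=\sum_{|\operatorname{Im}\rho-\tau|\le1}\frac1{w-\rho}+O(L(\tau)).$$

The next lemma is the usual smoothed explicit formula, used only as an upper bound.

**Lemma 5.** *If $\zeta_K$ satisfies the Riemann hypothesis, then for $x\ge2$, with an absolute implied constant,*
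$$\sum_{\substack{p\le x\\ p\text{ splits completely in }K}}\log p\ \ll\ \frac{x}{n_K}+\sqrt x\,\Bigl(1+\frac{\log d_K}{n_K}\Bigr).$$

*Proof.* The two facts give $\zeta_K'/\zeta_K\ll L(\tau)$ on the line $\operatorname{Re}w=1/4$. Move the contour below to that line. Since $\Gamma$ decays exponentially in vertical strips,
$$\begin{aligned}\sum_{\mathfrak a}\Lambda(\mathfrak a)\exp(-N\mathfrak a/x)&=\frac{-1}{2\pi i}\int_{(2)}\frac{\zeta_K'}{\zeta_K}(w)\Gamma(w)x^w\,dw\\&=x-\sum_\rho\Gamma(\rho)x^\rho+O\bigl(x^{1/4}L(0)\bigr)=x+O\bigl(\sqrt x\,L(0)\bigr).\end{aligned}$$
All terms on the left are nonnegative, and each completely split $p\le x$ contributes at least $\exp(-1)\,n_K\log p$. ∎

**Lemma 6.** *Under the hypothesis of Theorem A, for large $y$, the primes $p$ for which $I_a(p)$ has a prime factor $\ell>y$ have upper density $O(1/y)$.*

*Proof.* Implied constants depend only on $a$. Write $a=a_1/a_2$ in lowest terms. Fix a large $y$, and let $x$ be large in terms of $y$. We show that the sum of $\log p$ over the primes $p\le x$ in question is $O(x/y)$. Their number is then at most $\sqrt x+O(x/(y\log x))$, which proves the lemma.

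*Range 1: $y<\ell\le\sqrt x/y$.* If $\ell\mid I_a(p)$, then $p$ splits completely in $K=\mathbf Q(\zeta_\ell,a^{1/\ell})$. As $\ell$ is large, $a$ is not an $\ell$-th power, so $n_K=\ell(\ell-1)$.

The different of $\mathbf Q(\zeta_\ell)/\mathbf Q$ divides $\ell$. The different of $K/\mathbf Q(\zeta_\ell)$ divides $\ell a_1a_2$: at each prime, use the derivative of whichever of the polynomials $Z^\ell-a$ and $Z^\ell-a^{-1}$ is integral there. Hence $(\log d_K)/n_K\le\log|\ell^2a_1a_2|\ll\log\ell$. By Lemma 5 and Chebyshev's bound, this range contributes
$$\ll\sum_{y<\ell\le\sqrt x/y}\Bigl(\frac x{\ell^2}+\sqrt x\log\ell\Bigr)\ll\frac xy .$$

*Range 2: $\sqrt x/y<\ell\le y\sqrt x$.* Fix a positive integer $W$ with $\varphi(W)/W\le y^{-3}$. For large $x$, both $\ell$ and $x/\ell$ exceed $W$. If $\ell\mid I_a(p)$, then $p=1+m\ell$ with $1\le m\le x/\ell$, and $p$ is coprime to $W$.

Among any $W$ consecutive values of $m$, exactly $\varphi(W)$ make $1+m\ell$ coprime to $W$. So each $\ell$ accounts for at most $2y^{-3}x/\ell\le2\sqrt x/y^2$ primes $p$. There are $O(y\sqrt x/\log x)$ primes $\ell$ in the range, and $\log p\le\log x$. The contribution is $O(x/y)$.

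*Range 3: $\ell>y\sqrt x$.* Now the order $m$ of $a$ modulo $p$ is less than $\sqrt x/y$, and $p$ divides the nonzero integer $a_1^m-a_2^m$. The contribution is at most
$$\sum_{1\le m<\sqrt x/y}\log|a_1^m-a_2^m|\ll x/y^2.\qquad∎$$

**Proof of Theorem A.** A prime $\ell$ that obstructs $p$ divides $I_a(p)$. By Lemmas 4 and 6, the upper and lower densities of the unobstructed primes are both $\nu_G(X_y)+O(1/y)$. As $y\to\infty$, the sets $X_y$ decrease to $X$. So the density exists and equals $\nu_G(X)$. Proposition 3 completes the proof. ∎

## 6. Supplement: the constant for every pair

For a nonzero integer $n$ put
$$R(n)=\prod_{\ell\mid n}\frac{-\ell^{\,4-3\operatorname{ord}_\ell n}}{\ell^3-\ell-1}.$$

**Theorem B.** *For $(\alpha,\beta)\in T$, let $n=n(\alpha,\beta)$ be the least positive integer such that $n\alpha,n\beta\in\mathbf Z$ and $a^\alpha b^\beta\in\mathbf Q(\zeta_n)$. Then*
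$$c_{a,b}=\sum_{(\alpha,\beta)\in T}R(n)\prod_{\ell\mid n,\ \ell\nmid n\beta}\Bigl(-\frac{\ell+1}{\ell^2}\Bigr).$$

The integer $n$ exists by the proof of Lemma 2. The summand does not depend on the representatives $\alpha,\beta\in\mathbf Q$.

*Proof.* Let $\sigma_r$ be the automorphism of $C$ that raises roots of unity to the power $1+r$. For $(\alpha,\beta)\in T$ and $z=a^\alpha b^\beta$, define a function on $A$ by
$$f_{\alpha,\beta}(r,s,t)=e(\alpha s+\beta t)\,z/\sigma_r(z).$$

*Step 1: expansion.* Given $v=(r,s,t)\in A$, choose $g=(r,s',t')\in G$ with the same first coordinate. By (2),
$$f_{\alpha,\beta}(v)=e\bigl(\alpha(s-s')+\beta(t-t')\bigr).$$
Since $v=(v-g)*g$, we have $v\in G$ exactly when $v-g\in H$. Lemma 2 and orthogonality give $\sum_Tf_{\alpha,\beta}=|T|\,\mathbf 1_G$. Therefore
$$\nu_G(X)=\sum_{(\alpha,\beta)\in T}\int_Xf_{\alpha,\beta}\,d\nu.\tag3$$

*Step 2: factorization.* Fix $f=f_{\alpha,\beta}$, and write $z=\zeta|z|$ with $\zeta$ a root of unity. Then $z/\sigma_r(z)=\zeta^{-r}\chi(1+r)$ for a character $\chi$ of $\widehat{\mathbf Z}^*$ of order at most $2$. Embed $A_\ell$ in $A$ by setting the other components equal to zero. Then $f(v)=\prod_\ell f(v_\ell)$, and by (1),
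$$\int_Xf\,d\nu=S\prod_\ell\eta_\ell,\tag4$$
where $\eta_\ell$ is the mean of $f$ on $A_\ell\setminus B_\ell$.

We have $f=1$ on $A(m)$ exactly when $m\alpha,m\beta\in\mathbf Z$ and $z\in\mathbf Q(\zeta_m)$. Fix $\ell$ and put $U_k=A_\ell\cap\ell^k\mathbf Z_\ell^3$. It follows that $h=\operatorname{ord}_\ell n$ is the least $k\ge0$ for which $f=1$ on $U_k$. In particular, $\eta_\ell=1$ if $h=0$.

*Step 3: the local mean.* Suppose $h\ge1$. For $k\ge1$ put
$$V_k=\ell^k\mathbf Z_\ell\times\ell^k\mathbf Z_\ell\times\ell^{k-1}\mathbf Z_\ell.$$
Then $B_\ell$ is the disjoint union of the layers $V_k\setminus U_k$ for $k\ge 1$.

On each $U_k$ and each $V_k$, the function $f$ is either identically $1$ or has integral $0$. Indeed, if $e(\alpha s+\beta t)$ is nontrivial on the set, integrate over $(s,t)$ first. Otherwise the least common denominator $m$ of $\alpha,\beta$ satisfies $\operatorname{ord}_\ell m\le k$, so every $\sigma_r$ that occurs fixes $\zeta_m$. Since $z^m\in\mathbf Q$, the function $f=z/\sigma_r(z)$ is then a character of the group of these $\sigma_r$, and orthogonality applies.

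Thus $f$ has integral $0$ over $A_\ell=U_0$ and over each layer with $k<h$. The remaining layers form $\ell^{h-1}B_\ell$. Those with $k>h$ lie in $U_h$, where $f=1$. On $V_h$ we have $f=1$ exactly when $\ell^{h-1}\beta\in\mathbf Z_\ell$, that is, when $\ell\mid n\beta$. In that case
$$\int_{B_\ell}f\,d\nu_\ell=\nu_\ell(\ell^{h-1}B_\ell)=\frac{\ell^{4-3h}}{\ell^3-1}.$$
If $\ell\nmid n\beta$, the integral over $V_h$ is $0$ instead of $\nu_\ell(V_h)=\ell^{2-3h}/(\ell-1)$, so
$$\int_{B_\ell}f\,d\nu_\ell=\frac{\ell^{4-3h}}{\ell^3-1}-\frac{\ell^{2-3h}}{\ell-1}=-\frac{\ell+1}{\ell^2}\cdot\frac{\ell^{4-3h}}{\ell^3-1}.$$
In both cases, because the integral over $A_\ell$ vanishes,
$$\eta_\ell=-\frac{\ell^3-1}{\ell^3-\ell-1}\int_{B_\ell}f\,d\nu_\ell .$$
Substituting in (4) and (3) gives the formula. ∎

**Corollary** ([MS1, Theorem 3]). *Suppose that $\mathbf Q^*/\langle-1,a,b\rangle$ is torsion-free. Let $\Delta(x)$ be the discriminant of $\mathbf Q(\sqrt x)$. Put $\varepsilon(x)=3/10$ if $\Delta(x)$ is odd and $\varepsilon(x)=1$ otherwise. Then*
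$$c_{a,b}=1+R\bigl(\operatorname{lcm}(2,\Delta(a))\bigr)+\varepsilon(b)R(\Delta(b))+\varepsilon(ab)R(\Delta(ab)).$$

*Proof.* A rational number of the form $|a|^{2\alpha}|b|^{2\beta}$ is torsion modulo $\langle-1,a,b\rangle$, so it lies in that group. By independence, $T=\{0,\frac12\}^2$. The zero element contributes $1$. The other three have $z^2=x$ and $n=\operatorname{lcm}(2,|\Delta(x)|)$ for $x=a,b,ab$. The extra factor in Theorem B occurs only when $\beta=\frac12$, $\ell=2$ and $\Delta(x)$ is odd. In that case $-\frac34R(2)=\frac3{10}$. ∎

**Example.** Take $a=-4$ and $b=5$, a pair covered by neither the formula of [MS1] nor that of [R]. Choose $a^{1/4}=1+i$. Then $T=\{0,\frac14,\frac12,\frac34\}\times\{0,\frac12\}$. The values of $n$ are $1,4,4,4$ for $\beta=0$ and $10,20,20,20$ for $\beta=\frac12$. Hence
$$c_{-4,5}=1+3R(4)-\tfrac34R(10)+3R(20)=\frac{502}{595}.$$
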